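\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{bm}
\usepackage[margin=.75in]{geometry}

\newtheorem{result}{Result}
\newcommand{\s}{\bm{\sigma}}
\newcommand{\al}{\bm{\alpha}}
\newcommand{\av}[2]{\langle #1 \rangle_{#2}}
\newcommand{\data}{\mathrm{data}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\osc}{\mathop{\mathrm{osc}}}

\title{Energy landscape analysis based on the Ising model:\\ A cubic law for the data length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Energy landscape analysis fits an Ising model to a multivariate time series with $N$ variables and examines the local minima of the energy and the barriers between them. The data length that it needs is commonly taken to be proportional to $2^N$. We prove that the standard maximum likelihood fit recovers the energy of all the $2^N$ activity patterns, and hence all the energy barriers, within an error $\epsilon\le 1/2$ from $O(N^3/\epsilon^2)$ effectively independent observations. This bound holds for couplings with bounded row sums and for the Sherrington-Kirkpatrick model in all its phases, and it extends to autocorrelated data and to data that do not obey an Ising model. The best earlier bound that we are aware of is quartic in $N$. We also prove that no method can improve on the cubic law, even for a single barrier. Finally, we derive a significance test for local minima that is valid for finite data, and we show that the exponential scaling originates from the conventional measure of the accuracy of fit.
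\end{abstract}

\section{Introduction\label{sec:introduction}}

An energy landscape describes a fluctuating system in terms of a few valleys and the hills that separate them. Energy landscape analysis (ELA) builds such a description from multivariate time series. One binarizes the $N$ signals, fits the Ising model, also called the pairwise maximum entropy model (PMEM), and summarizes the local minima and barriers of the fitted energy in a disconnectivity graph \cite{Becker1997}. The method originates in functional magnetic resonance imaging (fMRI) studies \cite{Watanabe2014a, Watanabe2014b} and has spread to other fields including microbial ecology \cite{Suzuki2021}; see Masuda et al.\ \cite{Masuda2024} for a tutorial review.

The review names the data length, $t_{\max}$, as one of the two main difficulties of ELA. To keep the accuracy of fit high, one needs $t_{\max}\propto 2^N$, which confines the method to $N$ of at most about $10$ to $15$. This rule derives from numerical results for fMRI data with $N=7$, $11$, and $12$ \cite{Ezaki2017}. The review also presents a test of the significance of local minima, which compares the disconnectivity graph with those for independent random data \cite{Khanra2024}, and notes that its threshold is arbitrary. Neither the rule nor the test tells us how far the estimated landscape is from the one that infinitely long data would give.

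Learning theory provides partial answers for independent samples from an Ising model. Of the order of $N^2/\epsilon^2$ samples are necessary and sufficient for a total variation error $\epsilon$ \cite{Devroye2020}. However, this error does not control barriers because the top of a barrier typically has an exponentially small probability. ELA needs an error bound that is uniform over the activity patterns. When the row sums of the couplings are bounded, Klivans and Meka obtained such a bound with $\tilde{O}(N^8/\epsilon^4)$ samples \cite{Klivans2017}, where $\tilde{O}$ hides logarithmic factors. The Frobenius-norm bounds for pseudo-likelihood maximization in \cite{Dagan2021, Daskalakis2025}, combined with the Cauchy-Schwarz inequality, reduce this number to $\tilde{O}(N^4/\epsilon^2)$. For the Sherrington-Kirkpatrick (SK) model, which is used for interpreting fMRI data \cite{Ezaki2020}, the same quartic bound is available at inverse temperatures below approximately $0.295$ \cite{Daskalakis2025}, and polynomials of higher degree are available at lower temperatures \cite{Gaitonde2024, Chandrasekaran2025}.

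In this paper, we determine the order of the required data length, which is $N^3/\epsilon^2$, without logarithmic factors. The upper bound applies to the estimator that ELA already uses. The lower bound applies to any method. We then use the upper bound to revise the two validation methods mentioned above. All our results are analytical.

\section{Data length required for the energy landscape analysis}

\subsection{Overview}

We proceed in four steps. First, we bound the error in the energy in terms of one property of the PMEM, which we call the leverage (Section~\ref{sub:error}). Second, we show that the leverage is of the order of $N^2$ for broad classes of PMEMs, regardless of their phase (Section~\ref{sub:leverage}). These two steps yield the cubic upper bound, Result~\ref{res:cubic}. Third, we convert the error in the energy into errors in the disconnectivity graph and other features (Section~\ref{sub:graph}). Fourth, we prove the matching lower bound, Result~\ref{res:lower} (Section~\ref{sub:lower}).

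\subsection{Data and the PMEM\label{sub:setting}}

Let $\Omega=\{-1,1\}^N$, where $N\ge2$, be the set of activity patterns. A PMEM is a distribution $P(\s)\propto e^{-E(\s)}$ on $\Omega$ with
\begin{equation}
E(\s)=-\sum_{i}h_i\sigma_i-\sum_{i<j}J_{ij}\sigma_i\sigma_j+\text{const}.
\end{equation}
We regard $J$ as a symmetric matrix with zero diagonal. Let $\bm{\phi}(\s)$ be the column vector whose entries are $1$, the $\sigma_i$, and the $\sigma_i\sigma_j$ with $i<j$. It has $M+1$ entries, where $M=N(N+1)/2$. We denote the linear span of these functions by $\F$.

We assume that the binarization thresholds are fixed and that each of the observed patterns $\s(1),\ldots,\s(t_{\max})$ has the same distribution, $Q$. We write $\av{f}{Q}$ for the mean of $f$ under $Q$, $\av{f}{\data}$ for its time average, and $\Ex$ for the expectation over the data or other random variables. Distribution $Q$ does not have to be a PMEM. The target of the estimation is the PMEM that infinitely long data would give, i.e., the PMEM $P$ satisfying $\av{f}{P}=\av{f}{Q}$ for all $f\in\F$. We assume that $P$ exists, which is the case if $Q$ is everywhere positive. Similarly, a PMEM $\hat P$ satisfying $\av{f}{\hat P}=\av{f}{\data}$ for all $f\in\F$ is the unique maximum likelihood estimator. Unless otherwise stated, we set $E=-\ln P$ and $\hat E=-\ln\hat P$. We use the notation $\|f\|_p=\av{|f|^p}{P}^{1/p}$, $\|f\|_\infty=\max|f|$, and $\osc f=\max f-\min f$.

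Three quantities govern the estimation error.

The first is the effective data length, $n$. We assume that, for any $f:\Omega\to\mathbb{R}$ with $\av{f}{Q}=0$, $|f|\le c$, and $\av{f^2}{Q}\le v$, and for any $x>0$,
\begin{equation}
\Pr\left(|\av{f}{\data}|>\sqrt{\frac{2vx}{n}}+\frac{cx}{n}\right)\le 2e^{-x}.
\label{eq:bernstein}
\end{equation}
For independent observations, Bernstein's inequality gives Eq~\eqref{eq:bernstein} with $n=t_{\max}$. For autocorrelated data, suppose that $\s(t)$ is a function of the state of a stationary Markov chain whose transition operator has norm at most $1-\gamma$ on the square-integrable functions with zero mean. The chain may be hidden, continuous-valued, and irreversible. Then, Theorem 1 of \cite{Jiang2018} gives $\Pr(\av{f}{\data}\ge u)\le\exp[-\gamma t_{\max}u^2/(4v+10cu)]$ for $u>0$, so Eq~\eqref{eq:bernstein} holds with $n=\gamma t_{\max}/10$.

The second is the leverage, defined by
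\begin{equation}
K=\max_{f\in\F,\,f\neq0}\frac{\|f\|_\infty^2}{\|f\|_2^2}=\max_{\s}\bm{\phi}(\s)^\top C^{-1}\bm{\phi}(\s),\qquad C=\av{\bm{\phi}\bm{\phi}^\top}{P}.
\label{eq:K}
\end{equation}
It is the largest value of the inverse Christoffel function of $P$. Because $\av{\bm{\phi}^\top C^{-1}\bm{\phi}}{P}=M+1$, we obtain $K\ge M+1$, with equality for the uniform distribution. We also define $G(\s,\s')=\bm{\phi}(\s)^\top C^{-1}\bm{\phi}(\s')-1$, which satisfies
\begin{equation}
\av{G(\s,\cdot)f}{P}=f(\s)-\av{f}{P}\qquad(f\in\F).
\label{eq:reproducing}
\end{equation}
By substituting $f=1$ and $f=G(\s',\cdot)$ and using the Cauchy-Schwarz inequality, we obtain
\begin{equation}
\av{G(\s,\cdot)}{P}=0,\qquad\|G(\s,\cdot)\|_2^2=G(\s,\s)\le K-1,\qquad|G|\le K-1.
\label{eq:G}
\end{equation}

The third is a mismatch factor $\kappa\ge1$, which is any number satisfying
\begin{equation}
\av{f^2}{Q}\le\kappa\av{f^2}{P}\qquad(f\in\F).
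\end{equation}
This condition only involves moments up to the fourth order. One can set $\kappa=1$ if $Q$ is a PMEM, and $\kappa=K$ for any $Q$.

\subsection{Error in the energy\label{sub:error}}

Classical analyses of exponential families of growing dimension control the estimator in a mean-square sense \cite{Portnoy1988, Barron1991}. The mean-square error is of the order of $\sqrt{M/n}$. Converting it to a uniform error through Eq~\eqref{eq:K} gives $\sqrt{KM/n}$, which is at least of the order of $N^2/\sqrt{n}$. To do better, we bound the linear part of the error pattern by pattern and apply the conversion only to the remainder.

\begin{result}\label{res:error}
Let $0<\delta<1$, $x=\ln(2^{N+2}/\delta)$, and
\begin{equation}
\eta=2\sqrt{\frac{\kappa Kx}{n}}+\frac{15\kappa K^{3/2}\ln(9/\delta)}{n}.
\label{eq:eta}
\end{equation}
If $\eta\le1/3$, then, with probability at least $1-\delta$, the estimator $\hat P$ exists and $\|\hat E-E\|_\infty\le\eta$.
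\end{result}

\begin{proof}
Define $u\in\F$ by $u(\s)=\av{G(\s,\cdot)}{\data}$. Equation~\eqref{eq:reproducing} gives $\av{(1+u)f}{P}=\av{f}{\data}$ for $f\in\F$. Let $\Pi$ be the orthogonal projection onto $\F$ with respect to $\|\cdot\|_2$. For $g\in\F$, the function $Pe^g$ is normalized and reproduces the moments of the data if and only if $\Pi e^g=1+u$. With $g=u+r$ and $\psi(y)=e^y-1-y$, this condition reads
\begin{equation}
r=-\Pi\psi(u+r).
\label{eq:fixed}
\end{equation}
We note that $0\le\psi(y)\le3y^2/4$ for $|y|\le1$.

First, we solve Eq~\eqref{eq:fixed} under the assumption that $\|u\|_\infty\le1/3$ and $\sqrt{K}\rho\le1/3$, where $\rho=3\|u\|_4^2$. If $r\in\F$ and $\|r\|_2\le\rho$, then $\|r\|_\infty\le\sqrt{K}\rho\le1/3$. Therefore,
\begin{equation}
\|\Pi\psi(u+r)\|_2\le\frac34\|(u+r)^2\|_2\le\frac32\left(\|u\|_4^2+\|r\|_\infty\|r\|_2\right)\le\rho.
\end{equation}
Brouwer's fixed point theorem provides a solution with $\|r\|_2\le\rho$. Hence, $\hat P=Pe^{u+r}$ exists, and
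\begin{equation}
\|\hat E-E\|_\infty\le\|u\|_\infty+3\sqrt{K}\|u\|_4^2.
\label{eq:deterministic}
\end{equation}

Second, we bound the two norms of $u$. Let $\omega(z)=\sqrt{2\kappa Kz/n}+Kz/n$, and define $Y(\s)\ge0$ by $|u(\s)|=\omega(Y(\s))$. By Eq~\eqref{eq:G}, the function $G(\s,\cdot)\in\F$ has mean $0$ and mean square at most $\kappa K$ under $Q$, and its absolute value is at most $K$. Therefore, Eq~\eqref{eq:bernstein} gives $\Pr(Y(\s)>z)\le2e^{-z}$, which also implies $\Ex e^{Y(\s)/2}\le1+\int_0^\infty e^{-z/2}\,dz=3$. By the union bound and Markov's inequality, each of the inequalities
\begin{equation}
\max_{\s}Y(\s)\le x,\qquad\av{e^{Y/2}}{P}\le6/\delta
\end{equation}
fails with probability at most $\delta/2$. Suppose that both hold. Because $\ln^2(e+y)$ is concave for $y\ge0$, Jensen's inequality gives
\begin{equation}
\av{Y^2}{P}\le4\av{\ln^2(e+e^{Y/2})}{P}\le4\ln^2(9/\delta).
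\end{equation}
The assumption $\eta\le1/3$ implies $\sqrt{\kappa Kx/n}\le1/6$. Therefore, for $z\le x$, we obtain $\omega(z)^2\le(\sqrt2+1/6)^2\kappa Kz/n\le5\kappa Kz/(2n)$. It follows that
\begin{equation}
\|u\|_\infty\le2\sqrt{\frac{\kappa Kx}{n}},\qquad\|u\|_4^2\le\frac{5\kappa K}{2n}\av{Y^2}{P}^{1/2}\le\frac{5\kappa K\ln(9/\delta)}{n}.
\end{equation}
These inequalities verify the assumptions of the first step and show that the right-hand side of Eq~\eqref{eq:deterministic} is at most $\eta$.
\end{proof}

The number of activity patterns enters Eq~\eqref{eq:eta} only through its logarithm.

\subsection{Size of the leverage\label{sub:leverage}}

We denote the local field by $H_i(\s)=h_i+\sum_jJ_{ij}\sigma_j$ and the smallest eigenvalue of $J$ by $-\lambda$. Because $J$ has zero trace, $\lambda\ge0$. To bound $K$, we express the PMEM as a mixture of product distributions by the Hubbard-Stratonovich transformation \cite{Hubbard1959}; see \cite{Bauerschmidt2019, Daskalakis2025} for the use of such decompositions in mixing and estimation problems. We only need the variance within the components of the mixture, so the phase of the PMEM plays no role.

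\begin{result}\label{res:leverage}
Any PMEM satisfies $K\le21W^2$, where $W=\sum_iw_i$ and $w_i=\exp[2(\av{|H_i|}{P}+\lambda+\sqrt\lambda)]$.
\end{result}

\begin{proof}
Matrix $J_+=J+\lambda I$ is positive semi-definite. Draw $\s$ from $P$, and let $\bm{z}=J_+^{1/2}\s+\bm{z}_0$, where $\bm{z}_0$ is an independent standard Gaussian vector. The joint density of $\s$ and $\bm{z}$ is proportional to $\exp(\bm{y}\cdot\s-|\bm{z}|^2/2)$, where $\bm{y}=\bm{h}+J_+^{1/2}\bm{z}$. Therefore, given $\bm{z}$, the $\sigma_i$ are independent, with mean $\mu_i=\tanh y_i$ and variance $v_i=1/\cosh^2y_i\ge e^{-2|y_i|}$. We have $y_i=H_i(\s)+\lambda\sigma_i+(J_+^{1/2}\bm{z}_0)_i$, and the last term has mean $0$ and variance $\lambda$. Hence, $\Ex|y_i|\le\av{|H_i|}{P}+\lambda+\sqrt\lambda$, and Jensen's inequality gives
\begin{equation}
\Ex v_i\ge\frac1{w_i},\qquad\Ex v_iv_j\ge\frac1{w_iw_j}.
\end{equation}

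Consider $f=a_0+\sum_ia_i\sigma_i+\sum_{i<j}A_{ij}\sigma_i\sigma_j$, with $A$ symmetric and $A_{ii}=0$. By expanding $f$ in the variables $\sigma_i-\mu_i$, we obtain
\begin{equation}
\mathrm{Var}(f\mid\bm{z})=\sum_iv_i\Big(a_i+\sum_jA_{ij}\mu_j\Big)^2+\sum_{i<j}v_iv_jA_{ij}^2.
\end{equation}
Let $d_i=\max\{|a_i|-\sum_j|A_{ij}|,0\}$. Because $|\mu_j|\le1$, we have $|a_i+\sum_jA_{ij}\mu_j|\ge d_i$. Therefore,
\begin{equation}
\mathrm{Var}_P(f)\ge\Ex\,\mathrm{Var}(f\mid\bm{z})\ge\sum_i\frac{d_i^2}{w_i}+\sum_{i<j}\frac{A_{ij}^2}{w_iw_j}.
\end{equation}
On the other hand,
\begin{equation}
\osc f\le2\sum_i|a_i|+2\sum_{i<j}|A_{ij}|\le2\sum_id_i+6\sum_{i<j}|A_{ij}|\le\sqrt{(4W+18W^2)\mathrm{Var}_P(f)},
\end{equation}
where the last step is the Cauchy-Schwarz inequality. Because $\|f\|_\infty\le|\av{f}{P}|+\osc f$, the same inequality gives $K\le1+4W+18W^2$. This is at most $21W^2$ because $W\ge N\ge2$.
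\end{proof}

We apply Result~\ref{res:leverage} to two classes of PMEMs.

\begin{itemize}
\item A PMEM has width at most $\Lambda$ if $|h_i|+\sum_j|J_{ij}|\le\Lambda$ for all $i$. The network may be dense, the couplings may have either sign, and $\Lambda$ may be large enough for the system to be ordered.
\item In the SK model, the $J_{ij}$ with $i<j$ are independent Gaussian variables with mean $J_0/N$ and variance $\beta^2/N$, and the fields are fixed with $|h_i|\le h_0$. We allow any $J_0$, $\beta$, and $h_0$, thus covering the paramagnetic, ferromagnetic, and spin-glass phases and their boundaries. The width grows as $\sqrt N$ for $\beta>0$.
\end{itemize}

\begin{result}[Cubic upper bound]\label{res:cubic}
Fix $0<\delta<1$. Suppose that $P$ has width at most $\Lambda$ or is drawn from the SK model. There is a constant $c_1$, depending only on $\delta$ and on $\Lambda$ or $(J_0,\beta,h_0)$, with the following property. If $0<\epsilon\le1/2$ and
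\begin{equation}
n\ge c_1\frac{\kappa N^3}{\epsilon^2},
\end{equation}
then $\|\hat E-E\|_\infty\le\epsilon/2$ with probability at least $1-\delta$. For the SK model, this statement holds for a set of couplings having probability at least $1-\delta$.
\end{result}

\begin{proof}
If the width is at most $\Lambda$, then $|H_i|\le\Lambda$ and $\lambda\le\Lambda$. Therefore, $K\le21e^{8\Lambda+4\sqrt\Lambda}N^2$.

For the SK model, we use a cavity argument; the control of typical local fields also underlies \cite{Gaitonde2024, Chandrasekaran2025}. Let $P^{(i)}$ be the PMEM obtained by deleting the $i$th variable. The marginal of $P$ on the remaining variables is $P^{(i)}\cosh H_i/\av{\cosh H_i}{P^{(i)}}$, whose denominator is at least $1$. Therefore,
\begin{equation}
e^{2\av{|H_i|}{P}}\le\av{e^{2|H_i|}}{P}\le\av{e^{3|H_i|}}{P^{(i)}}.
\end{equation}
Distribution $P^{(i)}$ is independent of the $i$th row of $J$. For a fixed pattern, $H_i$ is Gaussian, its mean is at most $h_0+|J_0|$ in absolute value, and its variance is at most $\beta^2$. Hence, the expectation of the right-hand side over $J$ is at most $2\exp[3(h_0+|J_0|)+9\beta^2/2]$. The expected operator norm of $J$ is at most $|J_0|$ plus an absolute constant times $\beta$ \cite[Section 4.4]{Vershynin2018}. We apply Markov's inequality to $\lambda$ and to $\sum_ie^{2\av{|H_i|}{P}}$, each with failure probability $\delta/2$, to obtain $W=O(N)$ and $K=O(N^2)$.

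In either case, Eq~\eqref{eq:eta} gives $\eta=O(\sqrt{\kappa N^3/n}+\kappa N^3/n)$, which is at most $\epsilon/2$ if $c_1$ is large enough.
\end{proof}

Because one can always set $\kappa=K$, a length $n=O(N^5/\epsilon^2)$ is sufficient in these classes however much $Q$ differs from $P$ in its higher-order moments.

\subsection{Disconnectivity graph and other features\label{sub:graph}}

Two patterns are neighbors if they differ in one variable. A local minimum is a pattern that has no neighbor of strictly lower energy. For any two patterns, let $\overline E(\s,\s')$ be the minimum, over the paths from $\s$ to $\s'$, of the largest energy on the path including its ends. Concatenation of paths gives
\begin{equation}
\overline E(\s,\s'')\le\max\{\overline E(\s,\s'),\overline E(\s',\s'')\}.
\label{eq:ultra}
\end{equation}
The directed barrier is $\overline E(\s,\s')-E(\s)$, and the symmetric barrier is
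\begin{equation}
B(\s,\s')=\overline E(\s,\s')-\max\{E(\s),E(\s')\}.
\end{equation}

The pruning procedure in \cite{Khanra2024, Masuda2024} is as follows. The branch length of a local minimum is its smallest directed barrier to another surviving local minimum, or infinity if there is none. As long as the shortest branch is shorter than a threshold $\ell>0$, one removes its local minimum and recomputes the branch lengths. The final survivors are called the major local minima. We denote their number by $\nu(\ell)$ for $E$ and by $\hat\nu(\ell)$ for $\hat E$.

The next result adapts the stability of persistence \cite{CohenSteiner2007}, and its use for statistical inference on cluster trees \cite{Kim2016}, to this procedure.

\begin{result}\label{res:graph}
Suppose that $\|\hat E-E\|_\infty\le\eta$ and $\ell>2\eta$.
\begin{enumerate}
\item[(i)] Every directed or symmetric barrier differs by at most $2\eta$ between $\hat E$ and $E$.
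\item[(ii)] $\nu(\ell+2\eta)\le\hat\nu(\ell)\le\nu(\ell-2\eta)$.
\item[(iii)] The major local minima of $\hat E$ belong to the basins of distinct local minima of $E$, any two of which are separated by $B\ge\ell-2\eta$.
\end{enumerate}
\end{result}

\begin{proof}
Taking a maximum or minimum does not increase a uniform error. Therefore, the error in $\overline E$ is at most $\eta$, which gives (i).

We call a set of patterns $\ell$-separated if $B\ge\ell$ for any two of its members. We show that $\nu(\ell)$ is the largest size of an $\ell$-separated set. The major local minima are $\ell$-separated by the stopping rule. We claim that, throughout the pruning, each pattern $\s$ has a surviving local minimum $\al$ with
\begin{equation}
E(\al)\le E(\s),\qquad\overline E(\s,\al)<E(\s)+\ell.
\label{eq:link}
\end{equation}
Initially, steepest descent from $\s$ provides $\al$. Suppose that $\al$ is removed, and let $\al'$ attain its branch length. Because the branch of $\al$ is the shortest, $\overline E(\al,\al')-E(\al)\le\overline E(\al,\al')-E(\al')$, i.e., $E(\al')\le E(\al)$. We also have $\overline E(\al,\al')<E(\al)+\ell$. By Eq~\eqref{eq:ultra}, Eq~\eqref{eq:link} holds for $\al'$, proving the claim. Two patterns that satisfy Eq~\eqref{eq:link} with the same $\al$ have $B<\ell$, again by Eq~\eqref{eq:ultra}. Hence, no $\ell$-separated set is larger than $\nu(\ell)$. The same characterization holds for $\hat\nu$, and (ii) follows from (i).

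For (iii), let $\s$ and $\s'$ be major local minima of $\hat E$, so that $B(\s,\s')\ge\ell-2\eta>0$. Let $\al$ and $\al'$ be the ends of their steepest descent paths in $E$. Equation~\eqref{eq:ultra} gives $\overline E(\s,\s')\le\max\{E(\s),\overline E(\al,\al'),E(\s')\}$. Because $B(\s,\s')>0$, we obtain $\overline E(\al,\al')\ge\overline E(\s,\s')$. Therefore, $B(\al,\al')\ge B(\s,\s')>0$.
\end{proof}

Dynamical features are also controlled. For the Metropolis random walk used in ELA, the stationary probability flow between neighbors is $\min\{P(\s),P(\s')\}/N$. Therefore, the frequency of any given set of patterns and the frequency of direct transitions between two given sets are correct within a factor of $e^\eta$. The mean dwell time in a set, which is its frequency divided by the outgoing flow, is correct within a factor of $e^{2\eta}$.

\subsection{Lower bounds\label{sub:lower}}

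The disconnectivity graph contains much less information than the $2^N$ energy values. Therefore, one may hope to estimate it from shorter data. In fact, even deciding whether there is one valley or two requires a cubic data length. So does estimating the barrier between the two synchronized patterns, $\pm\bm{1}=\pm(1,\ldots,1)$, which are the dominant local minima in many fMRI studies \cite{Masuda2024}.

In this section, the data consist of $n$ independent observations from a PMEM. Repeating each observation $\tau$ times adds no information and preserves Eq~\eqref{eq:bernstein}. Therefore, the lower bounds also hold for autocorrelated data with $n=t_{\max}/\tau$. We hide a weak Mattis-type pattern \cite{Mattis1976} in the couplings and use the standard second-moment method for mixtures \cite{Tsybakov2009}, which was applied to other testing problems for Ising models in \cite{Daskalakis2019}.

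\begin{result}[Cubic lower bound]\label{res:lower}
Let $N=2m\ge8$, $\beta\ge0$, and $0<\Delta\le1$. Let $P_0$ be the PMEM with $h_i=0$ and $J_{ij}=\beta/N$. There are PMEMs $P_{\bm{\xi}}$, $\bm{\xi}\in\{-1,1\}^m$, of width at most $\beta+1$ with the following properties.
\begin{enumerate}
\item[(i)] If $\beta=0$, the landscape of $P_0$ is flat, whereas each $P_{\bm{\xi}}$ has two local minima separated by $B\ge\Delta$.
\item[(ii)] If $\beta N\ge4$, then $\pm\bm{1}$ are local minima of all these models. The barrier between them is $\beta N/2$ for $P_0$ and at most $\beta N/2-\Delta/2$ for each $P_{\bm{\xi}}$.
\item[(iii)] If $n\le N^3/(6000\Delta^2)$, then, for any test of $P_0$ against $\{P_{\bm{\xi}}\}$, the sum of the error probability under $P_0$ and the largest error probability under the $P_{\bm{\xi}}$ is at least $3/4$.
\end{enumerate}
\end{result}

\begin{proof}
We group the variables into $m$ pairs and set $s_k=(\sigma_{2k-1}-\sigma_{2k})/2\in\{-1,0,1\}$. Let $a=\Delta/\binom m2$,
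\begin{equation}
g_{\bm{\xi}}=a\sum_{k<k'}\xi_k\xi_{k'}s_ks_{k'}=\frac a2\left[(\bm{\xi}\cdot\bm{s})^2-|\bm{s}|^2\right],
\end{equation}
and $P_{\bm{\xi}}\propto P_0e^{g_{\bm{\xi}}}$. Note that $|g_{\bm{\xi}}|\le\Delta$. Each variable has $N-2$ couplings changed by $\pm a/4$, so the width increases by at most $\Delta/m$. We choose the additive constants so that the energy is $E_0=-\beta(\sum_i\sigma_i)^2/(2N)$ for $P_0$ and $E_{\bm{\xi}}=E_0-g_{\bm{\xi}}$ for $P_{\bm{\xi}}$.

(i) For $\beta=0$, the two patterns with $\bm{s}=\pm\bm{\xi}$ attain the minimum energy, $-\Delta$. A single flip changes $\bm{\xi}\cdot\bm{s}$ by $\pm1$. Therefore, any path between these patterns passes $\bm{\xi}\cdot\bm{s}=0$, where $E_{\bm{\xi}}\ge0$.

(ii) Function $g_{\bm{\xi}}$ vanishes at $\pm\bm{1}$ and their neighbors. Therefore, $\pm\bm{1}$ are local minima with energy $-\beta N/2$ in all the models. For $P_0$, any path between them passes $\sum_i\sigma_i=0$, so $\overline E=0$. For $P_{\bm{\xi}}$, we start at $\bm{1}$, flip one member of each pair to reach $\bm{s}=\bm{\xi}$, and then flip the other members to reach $-\bm{1}$. Consider a point on this path at which $j$ pairs have $s_k=0$. These pairs are all $(1,1)$ or all $(-1,-1)$, and the other pairs have $s_k=\xi_k$. Hence,
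\begin{equation}
-E_{\bm{\xi}}=\frac{\beta j^2}{m}+\Delta\frac{(m-j)(m-j-1)}{m(m-1)}\ge\frac{\beta j^2}{m}+\Delta\left(1-\frac{2j}{m}\right)\ge\Delta-\frac{\Delta^2}{\beta m}\ge\frac\Delta2.
\end{equation}

(iii) Averages and norms in this paragraph refer to $P_0$. Given all the sums $\sigma_{2k-1}+\sigma_{2k}$, the nonzero $s_k$ are independent uniform signs. Therefore, $g_{\bm{\xi}}$ has mean $0$, and $Z=\av{e^{g_{\bm{\xi}}}}{P_0}\ge1$ does not depend on $\bm{\xi}$. Bonami's inequality states that the fourth moment of a quadratic polynomial of independent uniform signs is at most $81$ times the square of its second moment \cite[Chapter 9]{ODonnell2014}. By applying it conditionally, we obtain $\|g_{\bm{\xi}}\|_2\le b$ and $\|g_{\bm{\xi}}\|_4^2\le9b^2$, where $b^2=a^2\binom m2$. For $g=g_{\bm{\xi}}$, $g'=g_{\bm{\xi}'}$, and $R=\bm{\xi}\cdot\bm{\xi}'$, the symmetry among the pairs gives
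\begin{equation}
\av{gg'}{P_0}=a^2\av{s_1^2s_2^2}{P_0}\frac{R^2-m}{2}\le\frac{a^2R^2}{2}.
\end{equation}
By writing $e^g=1+g+\psi(g)$, we obtain
\begin{equation}
\mathrm{Cov}(e^g,e^{g'})=\av{gg'}{P_0}+\av{g\psi(g')}{P_0}+\av{g'\psi(g)}{P_0}+\mathrm{Cov}(\psi(g),\psi(g')).
\end{equation}
Because $0\le\psi(g)\le g^2\le|g|$, and likewise for $g'$, each of the last three terms is at most $\av{|g|g'^2}{P_0}$ or $\av{|g'|g^2}{P_0}$, and hence at most $9b^3$. Therefore,
\begin{equation}
\sum_{\s}\frac{P_{\bm{\xi}}(\s)P_{\bm{\xi}'}(\s)}{P_0(\s)}=1+\frac{\mathrm{Cov}(e^g,e^{g'})}{Z^2}\le\exp\left(\frac{a^2R^2}{2}+27b^3\right).
\label{eq:overlap}
\end{equation}

Let $\chi^2$ be the chi-square divergence of the distribution of the data under a uniformly random $\bm{\xi}$ from that under $P_0$. Then, $1+\chi^2$ is the average of the $n$th power of the left-hand side of Eq~\eqref{eq:overlap} over independent $\bm{\xi}$ and $\bm{\xi}'$. A sum $R$ of $m$ independent uniform signs satisfies
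\begin{equation}
\Ex e^{qR^2/2}\le(1-qm)^{-1/2}\qquad(0\le q<1/m),
\label{eq:signs}
\end{equation}
as one sees by writing $e^{qR^2/2}$ as a Gaussian average and using $\cosh y\le e^{y^2/2}$. Let $\theta=na^2m$. Because $m\ge4$, we obtain
\begin{equation}
\theta=\frac{4n\Delta^2}{m(m-1)^2}\le\frac{512n\Delta^2}{9N^3}<\frac1{100},\qquad nb^3=na^2\Delta\sqrt{\binom m2}\le\frac{\theta}{\sqrt2}.
\end{equation}
Hence, $1+\chi^2\le e^{20\theta}(1-\theta)^{-1/2}<5/4$. The total variation distance is at most $\sqrt{\chi^2}/2<1/4$, which proves (iii).
\end{proof}

An estimator of the barrier in (ii) whose error is smaller than $\Delta/4$ with probability larger than $5/8$ in all these models would contradict (iii). Therefore, Results~\ref{res:cubic}, \ref{res:graph}, and \ref{res:lower} show that $N^3/\epsilon^2$ is the exact order of the data length for estimating barriers of PMEMs of bounded width.

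Result~\ref{res:lower} uses particular landscapes. For the energy as a whole, the same obstruction is present near every PMEM. We measure the error by $\osc(\hat E-E)$, which ignores additive constants. It is at most twice the largest error in a directed barrier because $E(\s')-E(\s)$ is the difference between two directed barriers.

\begin{result}\label{res:local}
Let $N=2m$, and let $P_0$ be any PMEM. For any estimator of $\bm{h}$ and $J$, there is a PMEM that has the same fields as $P_0$, whose couplings differ from those of $P_0$ by at most $1/(2\sqrt n)$ each, and under which
\begin{equation}
\Pr\left(\osc(\hat E-E)\ge\frac{N^{3/2}}{32\sqrt n}\right)\ge\frac17.
\end{equation}
\end{result}

\begin{proof}
We use Assouad's method \cite{Tsybakov2009}. Let $b=1/(2\sqrt n)$, and add $b\zeta_{ij}$ to each $J_{ij}$ with $i\le m<j$, where the $\zeta_{ij}$ are independent uniform signs. By Hoeffding's lemma, two models that differ in one sign have a Kullback-Leibler divergence of at most $2b^2$ per observation. By Pinsker's inequality, the total variation distance between their data is at most $1/2$. Therefore, any guess of $\zeta_{ij}$ is wrong with probability at least $1/4$. The number $X\le m^2$ of these couplings whose error is at least $b$ thus satisfies $\Ex X\ge m^2/4$, and hence $\Pr(X\ge m^2/8)\ge1/7$.

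Let $A$ be the $m\times m$ matrix of the errors in these couplings, and write $\s=(\bm{p},\bm{q})$ with $\bm{p},\bm{q}\in\{-1,1\}^m$. The alternating sum of $E-\hat E$ over the four patterns $(\pm\bm{p},\pm\bm{q})$ is $4\bm{p}^\top A\bm{q}$. Therefore, $\osc(\hat E-E)\ge2\max\bm{p}^\top A\bm{q}$. We maximize over $\bm{p}$, average over $\bm{q}$, and use Khintchine's inequality, $\Ex|\bm{a}\cdot\bm{q}|\ge|\bm{a}|/\sqrt2$ \cite{Szarek1976}, to obtain
\begin{equation}
\osc(\hat E-E)\ge\sqrt2\sum_i\Big(\sum_jA_{ij}^2\Big)^{1/2}\ge\sqrt{\frac2m}\sum_{i,j}|A_{ij}|\ge\sqrt{\frac2m}\,bX.
\end{equation}
For $X\ge m^2/8$, the right-hand side is at least $N^{3/2}/(32\sqrt n)$. Because the probability bound holds on average over the signs, it holds for at least one choice of them.
\end{proof}

Dependence on the leverage is also unavoidable. Let $\s^*$ attain the maximum in Eq~\eqref{eq:K}, and let $g=\Delta G(\s^*,\cdot)/(K-1)$ with $0<\Delta\le1$. Equation~\eqref{eq:G} gives $|g|\le\Delta$ and $\osc g\ge\Delta$. The Kullback-Leibler divergence of $P$ from the PMEM proportional to $Pe^g$ is $\ln\av{e^g}{P}\le3\Delta^2/[4(K-1)]$. Therefore, the data from the two models are within a total variation distance of $1/4$ if $n\le(K-1)/(6\Delta^2)$. Together with Result~\ref{res:error}, this shows that the data length needed near a given PMEM is polynomial in $N$ if and only if $K$ is.

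\section{Validation methods}

\subsection{Significance of local minima\label{sub:test}}

The randomization test in \cite{Khanra2024, Masuda2024} sets the pruning threshold from the landscapes fitted to $t_{\max}$ independent and uniformly random patterns. It does not take autocorrelation into account. To see the consequence, repeat each observation in a given data set $\tau$ times, as an idealization of oversampling. The fitted landscape does not change. In contrast, Results~\ref{res:error} and \ref{res:graph} imply that all the barriers in the random landscapes tend to $0$ in probability as $\tau\to\infty$. Therefore, every local minimum with a positive branch length eventually becomes significant, even if the original data are pure noise.

Result~\ref{res:graph} suggests pruning at a threshold above $2\eta$. However, $\eta$ depends on the unknown $K$. We replace $K$ by an upper confidence bound, so that the test needs no assumption on the size of $\bm{h}$ or $J$. Given $\delta$ and valid values of $n$ and $\kappa$, the steps are as follows:
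\begin{enumerate}
\item Calculate $K_{\data}$ by Eq~\eqref{eq:K} with $C$ replaced by $\av{\bm{\phi}\bm{\phi}^\top}{\data}$. If this matrix is singular, set $K_{\data}=\infty$.
\item With $x'=\ln(2/\delta)$, set $K_+=\kappa\big(K_{\data}^{-1/2}-\sqrt{x'/n}\big)^{-2}$ if the quantity in the parentheses is positive, and $K_+=\infty$ otherwise.
\item Calculate $\eta_+$ by Eq~\eqref{eq:eta} with $K$ replaced by $K_+$. If $\eta_+>1/3$, declare the data too short.
\item Otherwise, prune the estimated disconnectivity graph with any threshold $\ell>2\eta_+$ and report the major local minima.
\end{enumerate}

\begin{result}\label{res:test}
With probability at least $1-2\delta$, either the data are declared too short, or $\hat P$ exists and $\|\hat E-E\|_\infty\le\eta_+$. In particular, the probability of reporting any two major local minima that belong to the same basin of $E$ is at most $2\delta$.

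If the observations are independent, $Q=P$, $\kappa=1$, and $n\ge8K\ln[(M+1)/\delta]$, then $K_+\le8K$ with probability at least $1-\delta$.
\end{result}

\begin{proof}
Choose $f\in\F$ with $\|f\|_2=1$ and $\|f\|_\infty^2=K$. This choice does not depend on the data. Under $Q$, the function $f^2$ has mean at most $\kappa$ and variance at most $\kappa K$, and it lies between $0$ and $K$. By Eq~\eqref{eq:bernstein}, with probability at least $1-\delta$,
\begin{equation}
\av{f^2}{\data}\le\kappa+\sqrt{\frac{2\kappa Kx'}{n}}+\frac{Kx'}{n}\le\left(\sqrt\kappa+\sqrt{\frac{Kx'}{n}}\right)^2.
\end{equation}
Because $K_{\data}\ge K/\av{f^2}{\data}$, we then obtain $K_{\data}^{-1/2}\le\sqrt{\kappa/K}+\sqrt{x'/n}$. Hence, $K\le K_+$ and $\eta\le\eta_+$. If $\eta>1/3$, the data are declared too short on this event. If $\eta\le1/3$, Result~\ref{res:error} applies, with an additional failure probability of at most $\delta$. The statement on the basins follows from Result~\ref{res:graph}(iii).

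For the second part, the matrices $C^{-1/2}\bm{\phi}(\s(t))\bm{\phi}(\s(t))^\top C^{-1/2}$ are independent and positive semi-definite, with mean $I$ and norm at most $K$. The matrix Chernoff inequality \cite{Tropp2012} states that their average has an eigenvalue below $1/2$ with probability at most $(M+1)e^{-n/(8K)}\le\delta$. Otherwise, $K_{\data}\le2K$. Because $\sqrt{x'/n}\le(8K)^{-1/2}$, we obtain $K_+\le8K$.
\end{proof}

Thus, the test controls the family-wise error rate without a correction for the number of local minima. For independent data from the classes in Result~\ref{res:cubic}, it detects barriers of height $\Delta\le1$ from $O(N^3/\Delta^2)$ observations, which is optimal by Result~\ref{res:lower}.

\subsection{Accuracy of fit\label{sub:accuracy}}

It remains to reconcile the cubic law with the exponential scaling observed in \cite{Ezaki2017}. For the maximum likelihood estimator, the accuracy measure used there is
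\begin{equation}
r_D=\frac{S_1-S_2}{S_1-S_{\data}},
\end{equation}
where $S_1$, $S_2$, and $S_{\data}$ are the entropies, with the natural logarithm, of the fitted independent model, $\hat P$, and the empirical distribution, respectively. Measures of this type are known to have a finite-sample bias \cite{Roudi2009}. The following elementary bound shows its size.

Let $D=N\ln2-S_2$. The data contain at most $t_{\max}$ distinct patterns, so $S_{\data}\le\ln t_{\max}$. We also have $0\le S_1-S_2\le D$. Therefore, for $0<r_D\le1$,
\begin{equation}
\ln t_{\max}\ge S_{\data}=S_2-\left(\frac1{r_D}-1\right)(S_1-S_2)\ge N\ln2-\frac{D}{r_D}.
\label{eq:rD}
\end{equation}
This inequality holds for any data. For example, if the fitted PMEM has at least $0.2$ bits of entropy per variable, then the recommended value $r_D\ge0.85$ \cite{Masuda2024} cannot be attained unless $t_{\max}\ge2^{N/17}$.

As a more extreme example, consider independent data from the PMEM with $h_i=0$ and $J_{ij}=1/(4N)$, and let $U$ be the uniform distribution. Equation~\eqref{eq:signs} gives $\av{(P/U)^2}{U}\le\sqrt2$. If $\|\hat E-E\|_\infty\le1/3$, Jensen's inequality gives
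\begin{equation}
D\le\ln\av{(\hat P/U)^2}{U}\le\frac23+\frac{\ln2}{2}<1.02.
\end{equation}
By Eq~\eqref{eq:rD}, $r_D\ge0.85$ then requires $t_{\max}\ge0.3\times2^N$. With $t_{\max}$ equal to a sufficiently large constant times $N^3$, the model is exactly right and all its barriers are accurately estimated, whereas $r_D=O(1/N)$. Therefore, the exponential rule is a correct description of $r_D$, but a small $r_D$ does not imply that the estimated landscape is unreliable.

\section{Outlook}

We have shown that the data length required for ELA is cubic in the number of variables for broad classes of PMEMs, and we have provided a significance test that attains this order. We close with the limitations of these results and the questions that they raise.

Our constants are conservative. For $N=7$ and $\delta=0.05$, the condition $\eta\le1/3$ requires $n>3\times10^4$ even at the smallest possible leverage. Therefore, the present test does not certify landscapes from fMRI recordings of a typical length. Moreover, $N^3$ and $2^N$ are nearly equal at $N=10$, so the gain concerns larger systems. The proof of Result~\ref{res:error} identifies the leading error as a time average, $u$. This suggests calibrating the threshold by a block bootstrap, whose validity for growing $N$ remains to be proved.

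The test requires valid values of $n$ and $\kappa$. If the system rarely crosses its barriers, $n$ may be far smaller than $t_{\max}$. Estimating these two quantities, and allowing for binarization thresholds chosen from the data, are left for future work. When $Q$ is not a PMEM, our guarantees concern the landscape of its pairwise approximation. They do not show that this approximation is adequate or that the underlying dynamics are multistable.

We focused on errors of at most order one because transition rates depend exponentially on barriers. Locating only the barriers whose height is proportional to $N$ may be possible with much shorter data, and our upper bound does not cover this regime. Finally, exact likelihood maximization and the construction of the full disconnectivity graph still involve $2^N$ patterns. It would be useful to know whether pseudo-likelihood maximization obeys the same cubic law.

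\end{document}
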